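# A SHORT PROOF OF THE ASYMPTOTIC EQUIVALENCE OF NONPARAMETRIC AUTOREGRESSION AND REGRESSION

Claude

*Autonomous unpublished manuscript*

A short proof is given of the theorem of Grama and Neumann that nonparametric autoregression is locally asymptotically equivalent, in Le Cam's sense, to nonparametric regression with random or regular nonrandom design. Sorting the residuals by the position of the regressor reduces each model to independent samples from a one-parameter location family. The proof yields a rate and lowers the required smoothness from $\beta>5/2$ to $\beta>3/2$.

**1. Introduction.** Let $X_0,\ldots,X_n$ be a stationary sequence satisfying

$$X_i=f(X_{i-1})+\varepsilon_i,\qquad i=1,\ldots,n,\tag{1}$$

where $f$ is unknown and the innovations $\varepsilon_i$ are i.i.d. with a known density $p$. Suppose that $f$ ranges over a shrinking neighborhood of a function $f_0$, and let $\psi_{f_0}$ be the stationary density under $f_0$. We compare (1) with two regression models whose errors $\eta_i$ are i.i.d. with a density $q$ having the same Fisher information as $p$. In the first, one observes the pairs $(Y_i,\xi_i)$, where

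$$Y_i=f(\xi_i)+\eta_i,\qquad i=1,\ldots,n,\tag{2}$$

and the $\xi_i$ are i.i.d. with density $\psi_{f_0}$ and independent of the errors. In the second, one observes

$$Y_{n,i}=f(t_{n,i})+\eta_i,\qquad \int_{-\infty}^{t_{n,i}}\psi_{f_0}(x)\,dx=\frac{i-1/2}{n},\qquad i=1,\ldots,n.\tag{3}$$

Grama and Neumann [8] proved that these three experiments are asymptotically equivalent for Hölder smoothness $\beta>5/2$.

For independent data, results of this kind go back to Brown and Low [4] and Nussbaum [13]. Random designs are treated in [3], and non-Gaussian errors in [9] by a functional Hungarian construction. The proof in [8], the only one known to us for (1), handles the dependence and the change of error law together. It cuts time into blocks, expands $f-f_0$ in a Haar series, and couples the score processes by a multiscale embedding into a tree of Wiener processes, following Neumann and Kreiss [12]. A conditional Hellinger inequality, a Berbee-type coupling and exponential inequalities control the errors.

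The aim of this paper is to show that this apparatus becomes unnecessary when the two tasks are separated. We first cut the state space into cells and keep a prescribed number of residuals from each cell, supplying pure noise where the visits fall short. One Kullback–Leibler computation shows that the resulting samples are almost independent location samples and carry almost all the information. This step uses no coupling and covers (1), (2) and (3) at once. We then change $p$ into $q$ cell by cell. Each cell has a single real parameter, so it suffices to couple two real-valued sums of i.i.d. variables.

Both steps have precedents. The first is a discrete-time, non-Gaussian counterpart of the design regularization of Dalalyan and Reiß [5, 6] for ergodic diffusions. They stop collecting data in a region when its information reaches a nonrandom level, and fill the deficit with artificial Gaussian noise. Sorting the transitions of a finite Markov chain into independent samples is classical [1], and is used in [10] to compare statistical models. The independence of the sorted residuals is a form of Doob's optional skipping theorem [7]. In the second step, coupling likelihood ratios and adding squared Hellinger distances over blocks is the method of [13] and [9]. Embedding both sums in the same Wiener process is the one-scale case of the idea in [12] and [8]. Apart from basic properties of Le Cam's distance, the only substantial results we quote are Pinsker's inequality and the textbook Skorokhod embedding of a random walk.

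The theorems are stated in Section 2. In Section 3 they are deduced from two propositions, which are proved in Section 4. Section 5 contains three standard lemmas with their proofs.

**2. Assumptions and main results.** We use the parameter sets of [8]. Fix $\beta>1$, positive constants $M,L,c,c'$, and real numbers $A<B$. Let $\beta_0$ be the largest integer strictly below $\beta$, and let $\Sigma$ consist of all $f:\mathbb R\to\mathbb R$ with

$$\|f\|_\infty\le \min(M,L),\qquad |f^{(\beta_0)}(x)-f^{(\beta_0)}(y)|\le L|x-y|^{\beta-\beta_0},\quad x,y\in\mathbb R.$$

Put

$$\gamma_n=c\Big(\frac{\log n}{n}\Big)^{\beta/(2\beta+1)},\qquad \gamma_n'=c'\Big(\frac{\log n}{n}\Big)^{(\beta-1)/(2\beta+1)},$$

and, for $f_0\in\Sigma$,

$$\Sigma^n_{f_0}=\{f\in\Sigma:\ f=f_0\text{ outside }[A,B],\ \|f-f_0\|_\infty\le\gamma_n,\ \|f'-f_0'\|_\infty\le\gamma_n'\}.$$

The following assumptions are implied by those of [8].

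(A1) The variable $X_0$ is independent of the innovations and has the stationary density $\psi_f$ of (1).

(A2) For $r=p$ and $r=q$, the density $r$ is positive on $\mathbb R$, the function $l_r=\log r$ has a bounded third derivative, and
$$\int\big(l_r'(x)^4+l_r''(x)^2\big)\,r(x)\,dx<\infty.$$

(A3) The Fisher informations agree: $\int (l_p')^2p=\int(l_q')^2q=:I$.

Existence and uniqueness of $\psi_f$ are part of Lemma 5.2.

Write $\|P-Q\|=\sup_D|P(D)-Q(D)|$. For experiments $\mathcal E=\{P_f\}$ and $\mathcal G=\{Q_f\}$ with the same parameter set, the deficiency is $\delta(\mathcal E,\mathcal G)=\inf_T\sup_f\|P_fT-Q_f\|$, where $T$ runs over Markov kernels. Le Cam's distance is $\Delta(\mathcal E,\mathcal G)=\max\{\delta(\mathcal E,\mathcal G),\delta(\mathcal G,\mathcal E)\}$.

All our experiments have Euclidean sample spaces, and we use three standard facts (see [11]):

- $\Delta$ satisfies the triangle inequality.
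- If the sample spaces coincide, then $\Delta(\mathcal E,\mathcal G)\le\sup_f\|P_f-Q_f\|$.
- Passing to a sufficient statistic gives an *equivalent* experiment, that is, one at distance zero. A statistic is sufficient if the densities with respect to a fixed probability measure are functions of it.

Let $\mathcal E^n_{f_0}$, $\mathcal G^n_{f_0}$ and $\mathcal H^n_{f_0}$ be the experiments (1), (2) and (3), respectively, with parameter set $\Sigma^n_{f_0}$. Throughout, $C$ denotes constants depending only on $p$, $q$, $M$ and $B-A$. The first theorem concerns the random design.

THEOREM 2.1. *Suppose that (A1)–(A3) hold and that $\beta>3/2$. Then*
$$\sup_{f_0\in\Sigma}\Delta(\mathcal E^n_{f_0},\mathcal G^n_{f_0})\le C(\gamma_n'+n^{3/8}\gamma_n)\to0\qquad\text{as }n\to\infty.$$

The second gives the same bound for the nonrandom design.

THEOREM 2.2. *Suppose that (A1)–(A3) hold and that $\beta>3/2$. Then*
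$$\sup_{f_0\in\Sigma}\Delta(\mathcal E^n_{f_0},\mathcal H^n_{f_0})\le C(\gamma_n'+n^{3/8}\gamma_n)\to0\qquad\text{as }n\to\infty.$$

REMARK 1. For $\beta>5/2$ these statements contain Theorems 2.1 and 2.2 of [8]. Like those theorems, they are local. We do not claim that the threshold $3/2$ is sharp.

REMARK 2. The Hölder condition only motivates the choice of $\gamma_n$ and $\gamma_n'$. The proof uses just the bounds $|f|,|f_0|\le M$ and the three constraints on $f-f_0$ in the definition of $\Sigma^n_{f_0}$.

**3. Proofs of the main theorems.** Fix $f_0\in\Sigma$ and write $g=f-f_0$. All experiments below are indexed by $f\in\Sigma^n_{f_0}$. Since $\Delta\le1$, we may assume that $n^{3/8}\gamma_n\le1$; in particular, $\gamma_n\le1$.

Let $K=\lceil\sqrt n\,\rceil$, so that $K\le n$. Partition $[A,B]$ into intervals $J_1,\ldots,J_K$ of equal length, called *cells*, with midpoints $z_1,\ldots,z_K$. Set

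$$\theta_k=g(z_k),\qquad \pi_k=\int_{J_k}\psi_{f_0}(x)\,dx,\qquad m_k=\lceil n\pi_k\rceil.$$

The integers $m_k$ do not depend on $f$. By Lemma 5.2 we have $0<\psi_{f_0}\le C$, and hence

$$|\theta_k|\le\gamma_n,\qquad \sup_{x\in J_k}|g(x)-\theta_k|\le \frac{C\gamma_n'}{K},\qquad 1\le m_k\le \frac{Cn}{K}.\tag{4}$$

For $r\in\{p,q\}$, let $\mathcal S_r$ be the *$K$-sample experiment*, in which one observes independent variables

$$Z_{k,j}\ \text{ with density }\ r(\cdot-\theta_k),\qquad 1\le k\le K,\quad 1\le j\le m_k.$$

We shall pass from the autoregression to $\mathcal S_p$, from there to $\mathcal S_q$, and from there to either regression model.

The three models have a common form. Call an experiment *sequential with noise density $r$* if its observation is $(U,R_1,\ldots,R_n)$, where $U$ is a random vector with some law $\nu_f$, and the conditional density of $R_i$ given $(U,R_1,\ldots,R_{i-1})$ is $r(\cdot-g(x_i))$. Here the design point $x_i$ is a measurable function of $(U,R_1,\ldots,R_{i-1})$, and this function does not depend on $f$. The following invertible transformations of the data, which involve only $f_0$, put our models in this form.

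| Model | $U$ | $x_i$ | $R_i$ | $r$ |
|---|---|---|---|---|
| (1) | $X_0$ | $X_{i-1}$ | $X_i-f_0(X_{i-1})$ | $p$ |
| (2) | $(\xi_1,\ldots,\xi_n)$ | $\xi_i$ | $Y_i-f_0(\xi_i)$ | $q$ |
| (3) | a constant | $t_{n,i}$ | $Y_{n,i}-f_0(t_{n,i})$ | $q$ |

Let $N_k=\#\{i\le n:x_i\in J_k\}$ be the number of visits to the $k$th cell. The first proposition shows that the dependence matters only through these counts.

PROPOSITION 3.1. *Suppose that (A2) holds, and let $\mathcal D$ be sequential with noise density $r\in\{p,q\}$. Then*
$$\Delta(\mathcal D,\mathcal S_r)^2\le C\sup_{f\in\Sigma^n_{f_0}}\Big\{\|\nu_f-\nu_{f_0}\|^2+\frac{n(\gamma_n')^2}{K^2}+\gamma_n^2\sum_{k=1}^KE_f|N_k-m_k|\Big\}.$$

The second proposition changes the error law.

PROPOSITION 3.2. *Suppose that (A2) and (A3) hold. Then*
$$\Delta(\mathcal S_p,\mathcal S_q)^2\le C\Big(\gamma_n^2\sqrt{nK}+\frac{n^2\gamma_n^4}{K}\Big).$$

Both are proved in Section 4.

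PROOF OF THEOREMS 2.1 AND 2.2. By the Cauchy–Schwarz inequality,

$$\sum_kE_f|N_k-m_k|\le\Big(K\sum_k\operatorname{Var}_fN_k\Big)^{1/2}+\sum_k|E_fN_k-n\pi_k|+K.$$

In model (1), Lemma 5.2 gives $\sum_k\operatorname{Var}_fN_k\le Cn$ and
$$\sum_k|E_fN_k-n\pi_k|\le n\int|\psi_f-\psi_{f_0}|\le Cn\gamma_n.$$
In model (2), $N_k$ is binomial with parameters $n$ and $\pi_k$. In model (3), $N_k$ counts the points $(i-1/2)/n$ in a subinterval of $(0,1)$ of length $\pi_k$, so $|N_k-n\pi_k|\le1$. Since $K\le\sqrt{nK}$, in all three cases

$$\sum_kE_f|N_k-m_k|\le C(\sqrt{nK}+n\gamma_n).$$

Moreover, $\|\nu_f-\nu_{f_0}\|\le C\gamma_n$ in model (1), by Lemma 5.2, and $\nu_f=\nu_{f_0}$ in the other two models.

Let $\mathcal G$ be either $\mathcal G^n_{f_0}$ or $\mathcal H^n_{f_0}$. The two propositions and the triangle inequality along $\mathcal E^n_{f_0},\mathcal S_p,\mathcal S_q,\mathcal G$ give

$$\Delta(\mathcal E^n_{f_0},\mathcal G)^2\le C\Big(\frac{n(\gamma_n')^2}{K^2}+\gamma_n^2\sqrt{nK}+n\gamma_n^3+\frac{n^2\gamma_n^4}{K}\Big).$$

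Put $s=n^{3/8}\gamma_n\le1$. As $\sqrt n\le K\le2\sqrt n$, the four terms are at most $(\gamma_n')^2$, $2s^2$, $s^3$ and $s^4$. Thus $\Delta(\mathcal E^n_{f_0},\mathcal G)\le C(\gamma_n'+s)$, with $C$ independent of $f_0$. Finally, $\gamma_n'\to0$ because $\beta>1$, and $s\to0$ because $\beta/(2\beta+1)>3/8$ when $\beta>3/2$. $\square$

**4. Proofs of Propositions 3.1 and 3.2.**

PROOF OF PROPOSITION 3.1. We construct two families of laws on one sample space, equivalent to $\mathcal D$ and to $\mathcal S_r$ respectively, and show that they are close.

Let $n'=n+\sum_km_k$. Append nonrandom design points $x_{n+1},\ldots,x_{n'}$, of which $m_k$ are equal to $z_k$ for each $k$. On every sample path the cell $J_k$ now receives at least $m_k$ visits. Call an index $i\le n'$ *selected* if, for some $k$, it is one of the first $m_k$ indices with $x_i\in J_k$. Define

$$a_i=\begin{cases}g(x_i),&i\le n,\\0,&i>n,\end{cases}\qquad\quad b_i=\begin{cases}\theta_k,&i\text{ is selected and }x_i\in J_k,\\0,&i\text{ is not selected.}\end{cases}$$

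Both are measurable with respect to $\mathcal F_{i-1}=\sigma(U,R_1,\ldots,R_{i-1})$. We can therefore define two laws of $(U,R_1,\ldots,R_{n'})$ as follows.

- Under $P^a_f$, the vector $U$ has law $\nu_f$, and $R_i$ has conditional density $r(\cdot-a_i)$ given $\mathcal F_{i-1}$.
- Under $P^b_f$, the vector $U$ has law $\nu_{f_0}$, and $R_i$ has conditional density $r(\cdot-b_i)$ given $\mathcal F_{i-1}$.

(i) *The family $\{P^a_f\}$ is equivalent to $\mathcal D$.* It consists of the observation of $\mathcal D$ followed by independent noise whose law does not depend on $f$.

(ii) *The family $\{P^b_f\}$ is equivalent to $\mathcal S_r$.* For $j\le m_k$, put $Z_{k,j}=R_i$, where $i$ is the $j$th index with $x_i\in J_k$. The array $Z=(Z_{k,j})$ is a statistic, since its definition does not involve $f$. It is sufficient because

$$\frac{dP^b_f}{dP^b_{f_0}}=\prod_{i=1}^{n'}\frac{r(R_i-b_i)}{r(R_i)}=\prod_{k=1}^K\prod_{j=1}^{m_k}\frac{r(Z_{k,j}-\theta_k)}{r(Z_{k,j})}.$$

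To find its law, take intervals $D_{k,j}$ of positive length and put $w_{k,j}=\int_{D_{k,j}}r(z-\theta_k)\,dz>0$. If $i$ is the $j$th index with $x_i\in J_k$ and $j\le m_k$, let $V_i=\mathbf 1\{R_i\in D_{k,j}\}/w_{k,j}$. If $i$ is not selected, let $V_i=1$. Which case applies, and with which $(k,j)$, is determined by $\mathcal F_{i-1}$. Hence $E^b_f(V_i\mid\mathcal F_{i-1})=1$. Each pair $(k,j)$ occurs exactly once, so

$$1=E^b_f\prod_{i=1}^{n'}V_i=\frac{P^b_f(Z_{k,j}\in D_{k,j}\text{ for all }k,j)}{\prod_{k,j}w_{k,j}}.$$

Thus the $Z_{k,j}$ are independent with densities $r(\cdot-\theta_k)$, as in $\mathcal S_r$.

(iii) *The two families are close.* Define $\widetilde P_f$ like $P^b_f$, but with $U$ having law $\nu_f$. The conditional laws given $U$ are the same, so $\|\widetilde P_f-P^b_f\|=\|\nu_f-\nu_{f_0}\|$.

Pinsker's inequality ([14], Lemma 2.5) states that $2\|P-Q\|^2\le E_P\log(dP/dQ)$. Under $P^a_f$, the variable $R_i-a_i$ has density $r$ given $\mathcal F_{i-1}$, and $|a_i-b_i|\le2$. Conditioning on $\mathcal F_{i-1}$ and applying Lemma 5.1(ii) with $t=a_i-b_i$, we get

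$$2\|P^a_f-\widetilde P_f\|^2\le\sum_{i=1}^{n'}E^a_f\big[l_r(R_i-a_i)-l_r(R_i-b_i)\big]\le C\,E^a_f\sum_{i=1}^{n'}(a_i-b_i)^2.\tag{5}$$

If $i\le n$ is selected, then $|a_i-b_i|\le C\gamma_n'/K$ by (4). The cell $J_k$ has $(N_k-m_k)_+$ unselected indices $i\le n$ and $(m_k-N_k)_+$ selected indices $i>n$, and for these $|a_i-b_i|\le\gamma_n$. For all remaining indices $a_i=b_i=0$, since $g$ vanishes outside $[A,B]$. Therefore

$$\sum_{i=1}^{n'}(a_i-b_i)^2\le\frac{Cn(\gamma_n')^2}{K^2}+\gamma_n^2\sum_{k=1}^K|N_k-m_k|.\tag{6}$$

By (i) and (ii),
$$\Delta(\mathcal D,\mathcal S_r)\le\sup_f\|P^a_f-P^b_f\|\le\sup_f\big(\|P^a_f-\widetilde P_f\|+\|\nu_f-\nu_{f_0}\|\big).$$
The counts $N_k$ have the same law under $P^a_f$ as in $\mathcal D$, so (5) and (6) complete the proof. $\square$

PROOF OF PROPOSITION 3.2. (i) *One cell.* Let $\varepsilon_1,\ldots,\varepsilon_m$ be i.i.d. with density $p$, and put

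$$\lambda_p(t)=\prod_{j=1}^m\frac{p(\varepsilon_j-t)}{p(\varepsilon_j)},\qquad S_p=\sum_{j=1}^ml_p'(\varepsilon_j).$$

The function $u(t)=\sqrt{\lambda_p(t)}$ satisfies $u(0)=1$, $u'(0)=-S_p/2$ and

$$u''(t)=\Big\{\frac12\sum_jl_p''(\varepsilon_j-t)+\frac14\Big(\sum_jl_p'(\varepsilon_j-t)\Big)^2\Big\}\,u(t).$$

In $E[u''(t)^2]$, the factor $u(t)^2=\lambda_p(t)$ shifts each $\varepsilon_j$ by $t$. So this expectation does not depend on $t$, and

$$E[u''(t)^2]=E\Big[\Big(\frac12\sum_jl_p''(\varepsilon_j)+\frac14S_p^2\Big)^2\Big]\le Cm^2.$$

Here we used (A2) and the bound $ES_p^4\le3m^2E[l_p'(\varepsilon_1)^4]$, which holds because the scores are independent and centered (Lemma 5.1). Taylor's formula with integral remainder and Minkowski's inequality now give

$$E\Big[\Big(\sqrt{\lambda_p(t)}-1+\frac t2S_p\Big)^2\Big]\le Cm^2t^4.$$

The same holds for $\lambda_q(t)$ and $S_q$, formed from i.i.d. variables $\eta_1,\ldots,\eta_m$ with density $q$. By Lemma 5.3, the two samples have a joint law, not depending on $t$, under which $E[(S_p-S_q)^2]\le C\sqrt m$. Under this law,

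$$d_m(t):=E\Big[\Big(\sqrt{\lambda_p(t)}-\sqrt{\lambda_q(t)}\Big)^2\Big]\le C(t^2\sqrt m+m^2t^4),\qquad t\in\mathbb R.\tag{7}$$

Both likelihood ratios have mean one, so $E\sqrt{\lambda_p(t)\lambda_q(t)}=1-d_m(t)/2\in[0,1]$.

(ii) *All cells.* Let $\mathbf P$ be the product over $k$ of these joint laws with $m=m_k$; it does not depend on $f$. Let $\lambda_{p,k}$ and $\lambda_{q,k}$ be the likelihood ratios in the $k$th factor, and put

$$\Lambda_{p,f}=\prod_k\lambda_{p,k}(\theta_k),\qquad\Lambda_{q,f}=\prod_k\lambda_{q,k}(\theta_k).$$

For the family $\{\Lambda_{p,f}\,d\mathbf P\}$, the $\varepsilon$-coordinates are sufficient and are distributed as the observations of $\mathcal S_p$. This family is therefore equivalent to $\mathcal S_p$. Likewise $\{\Lambda_{q,f}\,d\mathbf P\}$ is equivalent to $\mathcal S_q$. Hence $\Delta(\mathcal S_p,\mathcal S_q)\le\sup_f\frac12E_{\mathbf P}|\Lambda_{p,f}-\Lambda_{q,f}|$. By the Cauchy–Schwarz inequality and the independence of the cells,

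$$\begin{aligned}\Big(\tfrac12E_{\mathbf P}|\Lambda_{p,f}-\Lambda_{q,f}|\Big)^2&\le E_{\mathbf P}\Big[\big(\sqrt{\Lambda_{p,f}}-\sqrt{\Lambda_{q,f}}\big)^2\Big]\\&=2-2\prod_k\big(1-\tfrac12d_{m_k}(\theta_k)\big)\le\sum_kd_{m_k}(\theta_k).\end{aligned}$$

By (4) and (7), the last sum is at most $CK\big(\gamma_n^2\sqrt{n/K}+\gamma_n^4n^2/K^2\big)$, which is the stated bound. $\square$

**5. Some auxiliary results.**

5.1. *Location families.*

LEMMA 5.1. *Suppose that (A2) holds and let $r\in\{p,q\}$. Then:*

(i) *$r$ is bounded, $\int l_r'\,r=0$, and $\int|r(x+t)-r(x)|\,dx\le C|t|$ for all $t$;*

(ii) *$\int\big(l_r(x)-l_r(x+t)\big)r(x)\,dx\le Ct^2$ for $|t|\le2$.*

PROOF. We have $\int|r'|=\int|l_r'|\,r<\infty$. So $r$ has limits at $\pm\infty$, and they vanish because $r$ is integrable. This gives $\int l_r'\,r=\int r'=0$ and $r\le\int|r'|$. Fubini's theorem gives $\int|r(x+t)-r(x)|\,dx\le|t|\int|r'|$. For (ii), Taylor's formula yields
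$$|l_r(x+t)-l_r(x)-t\,l_r'(x)|\le\tfrac12t^2|l_r''(x)|+\tfrac16|t|^3\|l_r'''\|_\infty.$$
Integrate against $r$ and use $\int l_r'\,r=0$. $\square$

5.2. *Stationary densities and occupation counts.* The next lemma is Doeblin's contraction argument. Its first inequality is essentially Lemma 6.1 of [8].

LEMMA 5.2. *Suppose that (A2) holds and that $f,f_0$ are measurable and bounded by $M$. Then the chain (1) has a unique stationary law, with a density satisfying $0<\psi_f\le C$. Moreover, under (A1) and for every Borel set $J$,*
$$\int|\psi_f-\psi_{f_0}|\le C\|f-f_0\|_\infty,\qquad\operatorname{Var}_f\sum_{i=0}^{n-1}\mathbf 1_J(X_i)\le Cn\int_J\psi_f.$$

PROOF. The transition kernel $T_f$ has density
$$p(y-f(x))\ge h(y):=\min_{|v|\le M}p(y-v)>0.$$
Put $\rho=1-\int h<1$. For probability measures $\mu$ and $\mu'$, the common part $h$ cancels in $\mu T_f-\mu'T_f$. The remaining kernel is nonnegative with mass $\rho$, so

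$$\|\mu T_f-\mu'T_f\|\le\rho\,\|\mu-\mu'\|.\tag{8}$$

By the contraction principle there is a unique stationary law $\Psi_f$. Its density $\psi_f(y)=\int p(y-f(x))\,\Psi_f(dx)$ takes values in $(0,\|p\|_\infty]$. By (8) and Lemma 5.1(i),

$$\begin{aligned}\|\Psi_f-\Psi_{f_0}\|&\le\|\Psi_fT_f-\Psi_{f_0}T_f\|+\|\Psi_{f_0}T_f-\Psi_{f_0}T_{f_0}\|\\&\le\rho\,\|\Psi_f-\Psi_{f_0}\|+C\|f-f_0\|_\infty,\end{aligned}$$

which proves the first inequality. Iterating (8) gives $|T_f^j(x,J)-\Psi_f(J)|\le\rho^j$, and hence

$$\big|\operatorname{Cov}_f(\mathbf 1_J(X_i),\mathbf 1_J(X_{i+j}))\big|=\Big|\int_J\big(T_f^j(x,J)-\Psi_f(J)\big)\Psi_f(dx)\Big|\le\rho^j\,\Psi_f(J).$$

Summing the covariances bounds the variance by $2n\Psi_f(J)/(1-\rho)$. $\square$

5.3. *A coupling of two sums.* We use Skorokhod's embedding theorem in the following form ([2], Theorem 37.7). Let $W$ be a standard Wiener process, and let $\zeta_1,\ldots,\zeta_m$ be i.i.d. real variables with mean zero and finite fourth moment. Then there is a stopping time $\tau$ for the filtration of $W$ such that $W(\tau)$ has the law of $\zeta_1+\cdots+\zeta_m$, with $E\tau=mE\zeta_1^2$ and $\operatorname{Var}\tau\le4mE\zeta_1^4$.

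LEMMA 5.3. *Suppose that (A2) and (A3) hold. For each $m\ge1$, an i.i.d. sample $\varepsilon_1,\ldots,\varepsilon_m$ from $p$ and an i.i.d. sample $\eta_1,\ldots,\eta_m$ from $q$ can be coupled so that $S_p=\sum_jl_p'(\varepsilon_j)$ and $S_q=\sum_jl_q'(\eta_j)$ satisfy*
$$E[(S_p-S_q)^2]\le C\sqrt m.$$

PROOF. Embed the laws of $S_p$ and $S_q$ in the same Wiener process by stopping times $\tau$ and $\sigma$. By (A3), both have mean $mI$. The Itô isometry, applied to the integrand $\mathbf 1_{[0,\tau]}-\mathbf 1_{[0,\sigma]}$, gives

$$E[(W(\tau)-W(\sigma))^2]=E|\tau-\sigma|\le\sqrt{\operatorname{Var}\tau}+\sqrt{\operatorname{Var}\sigma}\le C\sqrt m.$$

Given $(W(\tau),W(\sigma))=(v,v')$, draw the first sample from its conditional law given $S_p=v$ and, independently, the second from its conditional law given $S_q=v'$. Each sample then has the required law, and $(S_p,S_q)=(W(\tau),W(\sigma))$ almost surely. $\square$
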